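\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta,urlcolor=blue]{hyperref}

\newcommand{\fp}{\mathfrak{p}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\nup}{\nu_{\mathfrak{p}}}
\newcommand{\dep}{\delta_{\mathfrak{p}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof for discriminant ideal twins]{A short proof of the classification of\\ prime isogenous discriminant ideal twins}
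\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two non-isomorphic elliptic curves over a number field are discriminant ideal twins when their conductors and their minimal discriminant ideals agree. Barrios, Brucal-Hallare, Deines, Harris, and Roy classified the twins joined by an isogeny of degree $p\in\{3,5,7,13\}$ in terms of the Fricke parameter. We give a short proof of their theorem that treats the four degrees at once and does not go through reduction types. The action of the isogeny on minimal differentials shows that their condition is necessary at every prime and sufficient away from $p$. A M\"obius transformation between the points of order two shows that it is sufficient above $p$. We also correct a sign in their criterion for the discriminants themselves to agree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

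Consider elliptic curves $E_1$ and $E_2$ over a number field $K$, joined by an isogeny of prime degree $p$. Their conductors agree, but their minimal discriminant ideals usually differ. If these ideals also agree and the curves are not $K$-isomorphic, the curves are called \emph{discriminant ideal twins}. They are \emph{discriminant twins} if, one prime at a time, the minimal discriminants themselves can be made equal (see Definition~\ref{def:twins}). This article gives a short proof of the classification of such pairs for $p\in\{3,5,7,13\}$, which is the main theorem of Barrios, Brucal-Hallare, Deines, Harris, and Roy \cite{BBDHR}.

The subject began with Deines \cite{Deines}, who found that there are just four pairs of semistable isogenous discriminant twins over $\Q$. The article \cite{BBDHR} allows arbitrary number fields and arbitrary reduction, and it was followed by a treatment of the degrees $9$ and $25$ in \cite{DHINRW}. The classification is phrased in terms of two families $\cC_{p,1}(t,d)$ and $\cC_{p,2}(t,d)$ of Barrios \cite{Bar}, in which $t$ is the Fricke parameter on $X_0(p)$ and $d$ is a twisting parameter. These families contain every $p$-isogenous pair, except those with a common $j$-invariant $0$ or $1728$ (see Theorem~\ref{thm:families}). We prove the following.

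\begin{theorem}[{cf.\ \cite[Theorems 1.3 and 5.3]{BBDHR}}]\label{thm:main}
Let $p\in\{3,5,7,13\}$ and put $s=\frac{12}{p-1}$. Let $t_0,d_0$ be elements of a number field $K$ such that $E_1=\cC_{p,1}(t_0,d_0)$ and $E_2=\cC_{p,2}(t_0,d_0)$ are elliptic curves that are not $K$-isomorphic.
\begin{enumerate}
\item[$(a)$] The curves are discriminant ideal twins if and only if, at every prime $\fp$ of $K$,
\begin{equation}\label{eq:condition}
\nup(t_0)=sk\quad\text{for some integer }k\text{ with }0\le k\le\nup(p).
\end{equation}
\item[$(b)$] They are discriminant twins if and only if \eqref{eq:condition} holds at every prime and one of $t_0$, $-t_0$ is an $s$-th power in $\OK$.
\item[$(c)$] If they are discriminant ideal twins, then their Kodaira--N\'eron types agree at every prime.
\end{enumerate}
\end{theorem}

In \cite{BBDHR}, part $(b)$ is stated without the alternative $-t_0$. The two statements are equivalent when $p\in\{5,13\}$ or $\sqrt{-1}\in K$, because $-1$ is then an $s$-th power. In general the sign is needed, as the next example shows.

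\begin{example}
Take $K=\Q$, $p\in\{3,7\}$, and $t_0=-1$. For suitable $d_0$, the resulting curves have LMFDB labels 676.b1, 676.b2 when $p=3$, and 1369.b1, 1369.b2 when $p=7$. The first two have minimal discriminant $-43264$ and the last two have minimal discriminant $-1369$ \cite[Proposition~6.1]{BBDHR}. Both pairs are thus discriminant twins, although $-1$ is not a square. A different parameter cannot remove the sign: each pair has a negative $j$-invariant, whereas the functions in \eqref{eq:fricke} below are positive for $t>0$.
\end{example}

The only earlier proof that we know of is the original one. It uses the results of Dokchitser and Dokchitser \cite{DD} on each reduction type to exclude potentially multiplicative reduction and to handle the primes not dividing $p$. It bounds $\nup(t_0)$ by a case analysis of the valuation of the $j$-invariant for each $p$. Above $p$ it compares Kodaira--N\'eron types, using the tables of Papadopoulos \cite{Pap} and a separate argument with Ogg's formula for $p=3$. For part $(b)$ it invokes the Grunwald--Wang theorem.

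Our proof of $(a)$ and $(b)$ starts from the same families and replaces all of these steps by two lemmas. The first gives, whatever the reduction at $\fp$, the relation
\[
t_0^{\,p-1}=\alpha^{12}\,\frac{\Delta_{1,\fp}}{\Delta_{2,\fp}},\qquad 0\le\nup(\alpha)\le\nup(p),
\]
between $\fp$-minimal discriminants. The equation already occurs in the proof of \cite[Theorem~5.2]{BBDHR}. What we add is the bound on $\alpha$. It holds because Barrios's isogeny is normalized, so that $\alpha$ is the factor by which the dual isogeny multiplies minimal differentials. This settles necessity at all primes and sufficiency away from $p$, and it identifies the integer $k$ in \eqref{eq:condition} as $\nup(\alpha)$. The second lemma, an elementary computation with the roots of two cubics, settles sufficiency above $p$. Kodaira--N\'eron types and Ogg's formula enter only in the proof of $(c)$.

Several ingredients are borrowed. The fact that the factor on minimal differentials divides $p$ is standard; see \cite[Lemmas 4.2 and 4.3]{DD}, and see Gealy and Klagsbrun \cite{GK}, who relate this factor to minimal discriminants in the potentially supersingular case. Matching the points of order two by a M\"obius transformation is a familiar device for curves with isomorphic $2$-torsion, and the effect of such transformations on distances between roots is studied systematically in \cite[Section~14]{DDMM}. The argument for $(c)$ is essentially the one in \cite[Section~5]{DD}.

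\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation, proves the relation above, and records what we need about the families. Section~\ref{sec:local} compares the local data of two curves through their $2$-torsion. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and restates it for arbitrary pairs of curves, including pairs with the same $j$-invariant.

\section{Preliminaries}\label{sec:prelim}

Our general references are \cite{AEC,ATAEC}. Throughout, $K$ is a number field with ring of integers $\OK$. For a prime $\fp$ of $K$, we write $K_\fp$ for the completion, $R_\fp$ for its valuation ring, and $\nup$ for the normalized valuation, extended to $\overline{K}_\fp$.

\subsection{Minimal discriminants and twins}
A Weierstrass model of an elliptic curve $E/K$ has a discriminant $\Delta$ and an invariant differential $\omega$. A change of variables over $K$ replaces them by $u^{-12}\Delta$ and $u\omega$ for some $u\in K^\times$. We write $\dep(E)$ for the least value of $\nup(\Delta)$ among the models of $E$ over $R_\fp$. This value is attained by a model of $E/K$ with coefficients in $\OK$, and we call such a model \emph{$\fp$-minimal}. The \emph{minimal discriminant ideal} of $E$ is $\prod_\fp\fp^{\dep(E)}$.

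\begin{definition}[\cite{BBDHR}]\label{def:twins}
Two elliptic curves over $K$ are \emph{discriminant ideal twins} if they are not $K$-isomorphic and share both their conductor and their minimal discriminant ideal. They are \emph{discriminant twins} if moreover, for every $\fp$, they have $\fp$-minimal models with one and the same discriminant.
\end{definition}

The conductor is an isogeny invariant. So non-isomorphic isogenous curves $E_1$ and $E_2$ are discriminant ideal twins exactly when $\dep(E_1)=\dep(E_2)$ for all $\fp$.

\subsection{Normalized isogenies}
Suppose that $E_1$ and $E_2$ are given by Weierstrass models over $K$ with discriminants $\Delta_i$ and differentials $\omega_i$. An isogeny $\varphi:E_1\to E_2$ is \emph{normalized} if $\varphi^*\omega_2=\omega_1$.

\begin{lemma}\label{lem:differentials}
Let $\varphi:E_1\to E_2$ be a normalized isogeny of degree $p$ over $K$, and let $\Delta_{i,\fp}$ be the discriminant of any $\fp$-minimal model of $E_i$. Then there is an $\alpha\in K^\times$ such that
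\[
p^{12}\,\frac{\Delta_1}{\Delta_2}=\alpha^{12}\,\frac{\Delta_{1,\fp}}{\Delta_{2,\fp}}
\qquad\text{and}\qquad 0\le\nup(\alpha)\le\nup(p).
\]
\end{lemma}

\begin{proof}
Let $u_i\omega_i$ be the differential of the chosen minimal model, so that $\Delta_{i,\fp}=u_i^{-12}\Delta_i$. The equation holds with $\alpha=pu_1/u_2$. The dual isogeny $\hat\varphi$ satisfies $\hat\varphi^*\omega_1=(\varphi\circ\hat\varphi)^*\omega_2=p\,\omega_2$, and hence
\[
\hat\varphi^*(u_1\omega_1)=\alpha\cdot u_2\omega_2,\qquad
\varphi^*(u_2\omega_2)=\frac{p}{\alpha}\cdot u_1\omega_1 .
\]
The smooth locus of a minimal Weierstrass model is the identity component of the N\'eron model \cite[Corollary IV.9.1]{ATAEC}, so $u_i\omega_i$ generates the $R_\fp$-module of invariant differentials on the N\'eron model of $E_i$. Both isogenies extend to the N\'eron models by the mapping property. Therefore $\alpha$ and $p/\alpha$ lie in $R_\fp$.
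\end{proof}

\subsection{The parameterized families}
Let $p\in\{3,5,7,13\}$ and $s=\frac{12}{p-1}$. The families of \cite{Bar} have the form
\[
\cC_{p,i}(t,d):\ y^2=x^3+d^2A_{p,i}(t)\,x+d^3B_{p,i}(t),\qquad A_{p,i},B_{p,i}\in\Z[t].
\]
In terms of the polynomials in Table~\ref{ta:fricke}, they satisfy $A_{p,2}/A_{p,1}=p^4H_2/H_1$, and their $j$-invariants are the Fricke functions
\begin{equation}\label{eq:fricke}
j_{p,2}(t)=\frac{G(t)H_2(t)^3}{t},\qquad
j_{p,1}(t)=\frac{G(t)H_1(t)^3}{t^p}=j_{p,2}\Bigl(\frac{p^s}{t}\Bigr).
\end{equation}

\begin{table}[ht]
\caption{The factors of the Fricke functions}\label{ta:fricke}
\centering\small
\begin{tabular}{cccc}
\toprule
$p$ & $G$ & $H_1$ & $H_2$\\
\midrule
$3$ & $t+27$ & $t+243$ & $t+3$\\
$5$ & $1$ & $t^2+250t+3125$ & $t^2+10t+5$\\
$7$ & $t^2+13t+49$ & $t^2+245t+2401$ & $t^2+5t+1$\\
$13$ & $t^2+5t+13$ & $t^4+247t^3+3380t^2+15379t+28561$ & $t^4+7t^3+20t^2+19t+1$\\
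\bottomrule
\end{tabular}
\end{table}

We need two consequences of these formulas. The discriminant of $\cC_{p,i}(t,d)$ is $\Delta_{p,i}=(-48d^2A_{p,i})^3/j_{p,i}$, so
\begin{equation}\label{eq:ratio}
p^{12}\Delta_{p,1}=t^{p-1}\Delta_{p,2}.
\end{equation}
Also, the constant term of $GH_2^3$ is $p^s$, so
\begin{equation}\label{eq:integral}
j_{p,1}(t),\ j_{p,2}(t)\in\Z[t,\,p^s/t].
\end{equation}

\begin{theorem}[{Barrios \cite[Theorem 1; Proposition 3.1 and its proof]{Bar}}]\label{thm:families}
Let $p\in\{3,5,7,13\}$.
\begin{enumerate}
\item[$(i)$] If $t_0,d_0\in K$ and the curves $\cC_{p,i}(t_0,d_0)$ are nonsingular, then there is a normalized isogeny $\cC_{p,1}(t_0,d_0)\to\cC_{p,2}(t_0,d_0)$ of degree $p$ over $K$.
\item[$(ii)$] Every pair of elliptic curves that are $p$-isogenous over $K$, and do not have a common $j$-invariant $0$ or $1728$, is $K$-isomorphic to such a pair.
\end{enumerate}
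\end{theorem}

The isogeny in $(i)$ is given in \cite{Bar} over $K(t,d)$ in the form $(x,y)\mapsto(L(x),yL'(x))$, which pulls $dx/2y$ back to $dx/2y$. Reducing at the place of good reduction $t=t_0$ and twisting by $d_0$ preserve both this property and the degree.

\section{Local data of elliptic curves with isomorphic \texorpdfstring{$2$}{2}-torsion}\label{sec:local}

An isogeny of odd degree is an isomorphism on $2$-torsion. In this section we draw two conclusions from this. The first needs only the isomorphism, and not the isogeny.

\begin{lemma}\label{lem:mobius}
Let $\fp\nmid2$, and let $E$ and $E'$ be elliptic curves over $K$ with $\fp$-integral $j$-invariants. If $E[2]\cong E'[2]$ as Galois modules, then $|\dep(E)-\dep(E')|<12$.
\end{lemma}

\begin{proof}
Write $\delta=\dep(E)$ and $\delta'=\dep(E')$. Since $2$ is a unit in $R_\fp$, there are minimal models over $R_\fp$ of the form
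\[
E:\ y^2=\prod_{i=1}^3(x-e_i),\qquad E':\ y^2=\prod_{i=1}^3(x-e_i').
\]
The roots are integral elements of $\overline{K}_\fp$, and we number them so that $e_i\mapsto e_i'$ is Galois equivariant. The differences $e_i-e_l$ with $i\ne l$ all have the same valuation. Otherwise some ratio $\lambda=(e_i-e_l)/(e_i-e_n)$ would have positive valuation, and $j(E)=2^8(\lambda^2-\lambda+1)^3/(\lambda^2-\lambda)^2$ would not be integral. The same applies to $E'$. As the discriminant of $E$ is $16\prod_{i<l}(e_i-e_l)^2$, we get
\[
\nup(e_i-e_l)=\delta/6,\qquad \nup(e_i'-e_l')=\delta'/6\qquad(i\neq l).
\]

Let $M(x)=(ax+b)/(cx+d)$ be the M\"obius transformation with $M(e_i)=e_i'$ for $i=1,2,3$. It is unique, hence Galois invariant, so we may take $a,b,c,d\in K_\fp$. Scale them so that $c,d\in R_\fp$ and $cg+dh=1$ for some $g,h\in R_\fp$. Put $r=ag+bh\in K_\fp$. Then, for $i\ne l$,
\[
e_i'-r=\frac{(ad-bc)(he_i-g)}{ce_i+d}
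=\frac{e_i'-e_l'}{e_i-e_l}\,(ce_l+d)(he_i-g).
\]
The last two factors are integral, so $\nup(e_i'-r)\ge(\delta'-\delta)/6$ for every $i$.

Let $\pi$ be a uniformizer of $R_\fp$. If $\delta'-\delta\ge12$, then every $(e_i'-r)/\pi^2$ is integral. The substitution $(x,y)\mapsto(\pi^2x+r,\pi^3y)$ then gives a model of $E'$ over $R_\fp$ whose discriminant has valuation $\delta'-12$, contrary to minimality. Thus $\delta'-\delta<12$, and by symmetry $\delta-\delta'<12$.
\end{proof}

The second conclusion is used only for part $(c)$ of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:types}
Let $E$ and $E'$ be joined by an isogeny of odd degree over $K$, and let $\fp$ be any prime of $K$. If $\dep(E)=\dep(E')$, then $E$ and $E'$ have the same Kodaira--N\'eron type at $\fp$.
\end{lemma}

\begin{proof}
Ogg's formula \cite[IV.11.1]{ATAEC}, \cite{Saito} states that $\dep=f+m-1$, where $f$ is the conductor exponent and $m$ is the number of geometric components of the special fiber of the minimal regular model. The two curves therefore share both $f$ and $m$, and these determine the type if $f\le1$. Among the additive types, ${\rm I}_n^*$ has $m=n+5$ and a geometric component group of order $4$. The other six have pairwise distinct values of $m$ and component groups of order at most $3$ \cite[Table~4.1]{ATAEC}. The isogeny and its dual compose to multiplication by an odd integer, so the two component groups have isomorphic $2$-primary parts. Hence the types agree.
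\end{proof}

\section{Classification of \texorpdfstring{$p$}{p}-isogenous discriminant ideal twins}\label{sec:main}

Let $p\in\{3,5,7,13\}$, and let $E_i=\cC_{p,i}(t_0,d_0)$ be elliptic curves over $K$. Fix a prime $\fp$ and $\fp$-minimal models with discriminants $\Delta_{1,\fp}$ and $\Delta_{2,\fp}$. Theorem~\ref{thm:families}$(i)$, Lemma~\ref{lem:differentials}, and \eqref{eq:ratio} give an $\alpha\in K^\times$ with
\begin{equation}\label{eq:key}
t_0^{\,p-1}=\alpha^{12}\,\frac{\Delta_{1,\fp}}{\Delta_{2,\fp}},\qquad 0\le\nup(\alpha)\le\nup(p).
\end{equation}
We first show that the classification holds one prime at a time.

\begin{proposition}\label{prop:local}
We have $\dep(E_1)=\dep(E_2)$ if and only if \eqref{eq:condition} holds at $\fp$.
\end{proposition}

\begin{proof}
Put $k=\nup(t_0)/s\in\Q$. Taking valuations in \eqref{eq:key} gives
\[
\dep(E_1)-\dep(E_2)=12\bigl(k-\nup(\alpha)\bigr).
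\]
If the left side vanishes, then $k=\nup(\alpha)$ is an integer between $0$ and $\nup(p)$.

Conversely, let $k$ be such an integer. If $\fp\nmid p$, then $k=\nup(\alpha)=0$ and we are done. If $\fp\mid p$, then $\fp\nmid2$. Both $t_0$ and $p^s/t_0$ are $\fp$-integral, and by \eqref{eq:integral} so are both $j$-invariants. Moreover $E_1[2]\cong E_2[2]$, because $p$ is odd. By Lemma~\ref{lem:mobius}, the integer $k-\nup(\alpha)$ has absolute value less than $1$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part $(a)$ is Proposition~\ref{prop:local} at every prime, and part $(c)$ follows from Lemma~\ref{lem:types}. For $(b)$ we may assume, by $(a)$, that \eqref{eq:condition} holds at every prime. In particular, $t_0\in\OK$.

Suppose that the curves are discriminant twins. Pick one prime $\fp$ and models with $\Delta_{1,\fp}=\Delta_{2,\fp}$. Then \eqref{eq:key} gives $t_0=\zeta\alpha^s$, where $\zeta\in K$ and $\zeta^{p-1}=1$. For $p=13$ we have $s=1$, and there is nothing to prove. For $p=3,5,7$ we have $s+1=7,4,3$, respectively, so $\zeta^{s+1}=\pm1$. Thus $\pm t_0=(\alpha/\zeta)^s$, and $\alpha/\zeta$ lies in $\OK$ because $t_0$ does.

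Conversely, suppose that $\pm t_0=w^s$ with $w\in\OK$, and let $\fp$ be any prime. Then $t_0^{\,p-1}=w^{12}$, so \eqref{eq:key} reads $\Delta_{1,\fp}/\Delta_{2,\fp}=(w/\alpha)^{12}$. This is a unit at $\fp$ by $(a)$, and so $w/\alpha=b_2/b_1$ with $b_1,b_2\in\OK\setminus\fp$. Multiply each Weierstrass coefficient $a_n$ of the $i$-th model by $b_i^n$. The new models are again $\fp$-minimal, and their discriminants $b_1^{12}\Delta_{1,\fp}$ and $b_2^{12}\Delta_{2,\fp}$ are equal.
\end{proof}

We now recover the formulation for arbitrary pairs of curves given in \cite[Theorem~5.3]{BBDHR}.

\begin{corollary}
Let $p\in\{3,5,7,13\}$, and let $E_1,E_2$ be elliptic curves over $K$ with distinct $j$-invariants. They are $p$-isogenous discriminant ideal twins exactly when $E_i\cong\cC_{p,i}(t_0,d_0)$ over $K$ for some $t_0,d_0\in\OK$ such that \eqref{eq:condition} holds at every prime. In that case their Kodaira--N\'eron types agree everywhere, and they are discriminant twins exactly when $t_0$ or $-t_0$ is an $s$-th power in $\OK$.

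If instead $E_1$ and $E_2$ are $p$-isogenous and $j(E_1)=j(E_2)\notin\{0,1728\}$, then they have complex multiplication by an order $\mathcal{O}$, and the same conclusions hold provided that $\mathcal{O}\not\subset K$.
\end{corollary}

\begin{proof}
Multiplying $d_0$ by a nonzero square does not change the $K$-isomorphism classes, so we may take $d_0\in\OK$. The conclusions then follow from Theorems~\ref{thm:families} and~\ref{thm:main} as soon as $E_1$ and $E_2$ are not $K$-isomorphic. This is clear if the $j$-invariants differ.

If they agree, compose the isogeny with an isomorphism $E_2\to E_1$ over $\overline{K}$. The result is an endomorphism $\theta$ of degree $p$. As $p$ is not a square, $\theta\notin\Z$, and the curves have complex multiplication. If the isomorphism were defined over $K$, then so would be $\theta$. The action on invariant differentials would then embed $\Z[\theta]$, and hence $\mathcal{O}$, in $K$.
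\end{proof}

\begin{remark}
Proposition~\ref{prop:local} extends to every odd prime $p$. Given a $p$-isogeny $\varphi:E_1\to E_2$ over $K$, rescale the model of $E_2$ so that $\varphi$ is normalized, and put $T=p^{12}\Delta_1/\Delta_2$. Then
\[
\dep(E_1)=\dep(E_2)\quad\Longleftrightarrow\quad \nup(T)\in\{0,12,\dots,12\nup(p)\}.
\]
The same proof applies, with $T$ in place of $t_0^{\,p-1}$, once we know that $0\le\nup(T)\le12\nup(p)$ forces $j(E_1)$ to be $\fp$-integral; then $j(E_2)$ is as well, since potentially good reduction is an isogeny invariant. Now $T$ depends only on the isomorphism class of $\varphi$ over $\overline{K}_\fp$. If $j(E_1)$ is not integral, then over that field $E_1$ is a Tate curve $\mathbb{G}_m/q^{\Z}$, with differential $dz/z$ and discriminant of valuation $\nup(q)>0$ \cite[Chapter~V]{ATAEC}. The isogeny is either $z\mapsto z^p$, onto the curve with parameter $q^p$, or $z\mapsto z$, onto a curve with parameter $q^{1/p}$. Accordingly, $\nup(T)$ equals $(1-p)\nup(q)$ or $12\nup(p)+(1-\frac1p)\nup(q)$, and both values lie outside the given range.
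\end{remark}

\end{document}
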